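\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}

\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\up}{{\rm UP}}
\newcommand{\fewp}{{\rm FewP}}
\newcommand{\amb}{{\rm amb}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\code}{{\rm code}}
\newcommand{\lst}{{\rm list}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\eqdf}{\stackrel{\rm df}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\quad}{~\hfill$\Box$\par\medskip}

\begin{document}
\sloppy

\title{Associative One-Way Functions:\\ Commutativity and Optimal Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Strong, total, commutative, associative one-way functions are known to
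exist if $\p\neq\np$. If $\p\neq\up$ and commutativity is dropped, such
functions can also be made to have few preimages. Whether low ambiguity
and commutativity can be had together is listed as an open issue by
Hemaspaandra and Ogihara. We prove that they can: if $\p\neq\up$, there is
a strong, total, commutative, associative one-way function that is
$n^{o(1)}$-to-one. Polynomial-to-one functions of this kind exist if and
only if $\p\neq\fewp$.

We also determine the least possible ambiguity. Let $\gamma>0$ be rational,
and consider functions whose output length is $O(m^c)$ on inputs of
length~$m$, where $c=2^{\gamma}$. Under the assumption $\p\neq\up$, we
construct such a function in which the logarithm of the number of preimages
of a string of length $n$ is at most
$(1+o(1))(\log n/\log\log\log n)^{1/\gamma}$. We prove unconditionally that
no total, commutative, associative function with this output length
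achieves a leading constant below~$1$. In particular, polynomial ambiguity
is attainable with quadratic output length and with no smaller exponent.
\end{abstract}

\section{Introduction}

In worst-case complexity theory, the number of preimages of a one-way
function plays the part that the number of accepting paths plays for a
nondeterministic machine. One-to-one one-way functions exist if and only if
$\p\neq\up$~\cite{GS88,Ko85}, and the same is true of constant-to-one
one-way functions~\cite{Wat88}. Polynomial-to-one one-way functions exist if
and only if $\p\neq\fewp$~\cite{AR88}. For functions of one argument, then,
all ambiguity can be traced to the underlying hard set.

Functions of two arguments that obey algebraic laws have a second source of
ambiguity, since the laws force different inputs to have the same value.
Rabi and Sherman~\cite{RS97} studied associative one-way functions in
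connection with protocols for key agreement and digital signatures. These
protocols call for functions that are total and {\em strong}, that is, hard
to invert even when one of the arguments is known. Their multiparty versions
call for commutativity as well. Rabi and Sherman showed that no total,
associative function is one-to-one. Hemaspaandra and Rothe~\cite{HR99}
proved that strong, total, commutative, associative one-way functions exist
if and only if $\p\neq\np$, by a construction that sends infinitely many
pairs to one string. Homan~\cite{Hom04} proved that if $\p\neq\up$, then for
each $d\geq1$ there is a strong, total, associative one-way function that is
$O(\log^{1/d}n)$-to-one, and he gave matching lower bounds. Those functions
are not commutative.

Can one have low ambiguity and commutativity at once? Hemaspaandra and
Ogihara~\cite[Chapter~2]{HO02} single this out as an open issue. As far as
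we know, no polynomial bound on the ambiguity of a commutative function of
this kind has been derived from $\p\neq\up$. The difficulty is that a
product of $m$ factors can be split in only $m-1$ ways if the order of the
factors matters, but in $2^m-2$ ways if it does not. In this paper we answer
the question affirmatively, and we determine how much ambiguity
commutativity forces.

The answer depends on how fast the function lengthens its arguments. Say
that a function has {\em stretch\/}~$c$ if its output has length $O(m^c)$ on
inputs of length~$m$, and let
\[
\Phi_c(n)\eqdf\left(\frac{\log n}{\log\log\log n}\right)^{1/\log c}.
\]
In Section~\ref{sec:lower}, we prove that every total, commutative,
associative function of stretch $c>1$ has ambiguity at least
$2^{(1-o(1))\Phi_c(n)}$ for infinitely many~$n$, and we give a slightly
weaker bound that holds for all large~$n$. No computational assumption is
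involved. Thus no such function of stretch less than~$2$ is
polynomial-to-one, and no such polynomial-time function has the
polylogarithmic ambiguity that is possible without commutativity.

In Section~\ref{sec:upper}, we show that this bound is attained whenever
$\log c$ is rational. If $\p\neq\up$, there is a strong, total, commutative,
associative one-way function of stretch~$c$ and ambiguity at most
$2^{(1+o(1))\Phi_c(n)}$. For $c=2$ this is $n^{o(1)}$. The function is also
cancellative, and with this property added the assumption $\p\neq\up$ is
necessary. We further show that polynomial-to-one functions with the first
four properties exist if and only if $\p\neq\fewp$. So at the level of
polynomial ambiguity, the algebraic laws require no stronger assumption than
one-wayness alone does. As in~\cite{RS97,HR99,Hom04}, all hardness in this
paper is worst-case hardness.

\section{Notations}

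Our alphabet is $\Sigma=\{0,1\}$. We write $|x|$ for the length of a
string~$x$, $\Sigma^\ell$ for the set of strings of length~$\ell$, and
$\|X\|$ for the cardinality of a set~$X$. Logarithms are to base~$2$, and
$\Phi_c(n)$ is defined for real $c>1$ and $n\geq16$. It is increasing in $n$
for large~$n$. {\em Throughout, $\gamma$ denotes $\log c$.}

For a string $u$, let $\overline{u}\eqdf1^{|u|}0u$. Pairs are encoded by
$\pair{u,v}\eqdf\overline{u}\,v$. A {\em multiset\/} always means a finite,
nonempty multiset of strings. For multisets, $\|M\|$ counts elements with
multiplicity, and $A+B$ is obtained by adding multiplicities.

A {\em witness relation\/} is a polynomial-time decidable set
$R\subseteq\Sigma^*\times\Sigma^*$ such that $|w|$ is polynomially bounded
in $|v|$ for all $(v,w)\in R$. We then call $w$ a witness for~$v$, and
$L(R)$ is the set of strings having a witness. Let $k_R(n)$ be the least
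positive integer such that no string of length at most $n$ has more than
$k_R(n)$ witnesses. The class UP~\cite{Val76} consists of the sets $L(R)$
with $k_R$ identically~$1$, and FewP~\cite{AR88} consists of the sets $L(R)$
with $k_R$ polynomially bounded.

\begin{definition}\label{def:owf}{\rm (See \cite{RS97,HR99,HO02}.)}\quad
Let $\sigma:\Sigma^*\times\Sigma^*\rightarrow\Sigma^*$ be a total function.
\begin{enumerate}
\item $\sigma$ is {\em associative\/} if
$\sigma(\sigma(x,y),z)=\sigma(x,\sigma(y,z))$ for all $x,y,z$, and
{\em commutative\/} if $\sigma(x,y)=\sigma(y,x)$ for all $x,y$. A
commutative $\sigma$ is {\em cancellative\/} if $\sigma(x,y)=\sigma(x,y')$
implies $y=y'$.

\item $\sigma$ is {\em honest\/} if, for some polynomial~$p$, each $z$ in
its range has a preimage $(x,y)$ with $|x|+|y|\leq p(|z|)$.

\item $\sigma$ is {\em one-way\/} if it is honest and polynomial-time
computable, and no polynomial-time function maps each $z$ in the range of
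$\sigma$ to a preimage of~$z$.

\item $\sigma$ is {\em s-honest\/} if there is a polynomial $p$ such that,
whenever the equation $\sigma(x,y)=z$ has a solution~$y$ for given $x$
and~$z$, it has one with $|y|\leq p(|x|+|z|)$, and the same holds with the
two arguments exchanged.

\item $\sigma$ is {\em strong\/} if it is s-honest, no polynomial-time
function finds from $x$ and $z$ a solution $y$ of $\sigma(x,y)=z$ whenever
there is one, and the same holds with the two arguments exchanged.
\end{enumerate}
\end{definition}

We abbreviate ``strong, total, commutative, associative one-way function''
by CAOWF\@. Strength and one-wayness have to be verified separately, since
if $\p\neq\np$ the first does not imply the second~\cite{HPR06}.

\begin{definition}\label{def:amb}\quad
Let $\sigma:\Sigma^*\times\Sigma^*\rightarrow\Sigma^*$ be a total function.
\begin{enumerate}
\item The {\em ambiguity\/} of $\sigma$ is the function
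$\amb_\sigma(n)\eqdf\max\{\|\sigma^{-1}(z)\|\mid |z|\leq n\}$, defined for
real $n\geq0$. Its value may be infinite. We say that $\sigma$ is
{\em $h(n)$-to-one\/} if $\amb_\sigma(n)\leq h(n)$ for all large~$n$.

\item For real $c>1$, $\sigma$ has {\em stretch\/}~$c$ if there is a
$K\geq1$ such that $|\sigma(x,y)|\leq K\cdot\max\{|x|,|y|,1\}^c$ for all $x$
and~$y$.
\end{enumerate}
\end{definition}

Every total polynomial-time function has stretch $c$ for some~$c$. When
$\sigma$ is associative, we call the result of combining one or more strings
by $\sigma$ their {\em product}.

\section{Lower Bounds on the Ambiguity of Commutative Functions}
\label{sec:lower}

In this section, $\sigma$ is any total, commutative, associative function of
stretch $c>1$. It need not be computable. We prove the following.

\begin{theorem}\label{thm:lower}~
\begin{enumerate}
\item $\displaystyle\limsup_{n\rightarrow\infty}
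\frac{\log\amb_\sigma(n)}{\Phi_c(n)}\geq1$.
\item There is a $\delta>0$ such that, for all large~$n$,
$\log\amb_\sigma(n)\geq\delta\,(\log n/\log\log n)^{1/\gamma}$.
\end{enumerate}
\end{theorem}

As in Homan's lower bound~\cite{Hom04}, we control the length of a product
by evaluating it along a balanced tree.

\begin{fact}\label{fact:length}\quad
There is a constant $B\geq2$ such that, for all $\ell\geq1$ and $s\geq0$,
every product of at most $2^s$ strings of length at most $\ell$ has length
at most $(B\ell)^{c^s}$.
\end{fact}

\begin{proof}
Let $K$ be as in Definition~\ref{def:amb}, and choose $B\geq2$ with
$B^{c-1}\geq K$. Put $L_0=\ell$ and $L_{s+1}=KL_s^c$. This sequence is
nondecreasing. A product of at least two and at most $2^{s+1}$ strings is
the value of $\sigma$ on two products of at most $2^s$ strings each. By
induction, a product of at most $2^s$ strings therefore has length at
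most~$L_s$. Since $BL_{s+1}\leq(BL_s)^c$, we have
$L_s\leq BL_s\leq(B\ell)^{c^s}$.
\end{proof}

The first part of the theorem rests on a count of products. If the
ambiguity is small, multiplying a set by itself nearly squares its size.
Commutativity limits how long this can continue.

\begin{lemma}\label{lem:sum}\quad
Let $\ell\geq1$ be an integer, and let $n_s\eqdf(B\ell)^{c^s}$. Then
\[
\sum_{s=1}^{\ell}2^{-s}\log\amb_\sigma(n_s)\ \geq\ \ell-2.
\]
\end{lemma}

\begin{proof}
Let $X_0=\Sigma^\ell$ and $X_s=\{\sigma(x,y)\mid x,y\in X_{s-1}\}$. Each
string in $X_s$ is a product of $2^s$ strings from~$X_0$, so by
Fact~\ref{fact:length} its length is at most~$n_s$. As $\sigma$ maps
$X_{s-1}\times X_{s-1}$ onto~$X_s$, we get
$\|X_{s-1}\|^2\leq\amb_\sigma(n_s)\cdot\|X_s\|$. That is,
\[
2^{-s}\log\amb_\sigma(n_s)\ \geq\
2^{-(s-1)}\log\|X_{s-1}\|-2^{-s}\log\|X_s\|.
\]
Summed over $s=1,\ldots,\ell$, the right side gives
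$\ell-2^{-\ell}\log\|X_\ell\|$. Let $m=2^\ell$. By commutativity and
associativity, a product depends only on the multiset of its factors. There
are $\binom{2m-1}{m}\leq4^m$ multisets of $m$ strings from~$X_0$. Thus
$2^{-\ell}\log\|X_\ell\|\leq2$.
\end{proof}

For the second part, we use a standard random choice to find factors whose
subproducts are all different. We do not assume that $\sigma$ is
cancellative.

\begin{lemma}\label{lem:distinct}\quad
If $m=2^s$ with $s\geq1$, and $n\geq(3Bm)^{m^\gamma}$, then
$\amb_\sigma(n)\geq2^m-2$.
\end{lemma}

\begin{proof}
Suppose that $\amb_\sigma(n)<2^m-2$. Choose $x_1,\ldots,x_m$ independently
and uniformly from $\Sigma^{3m}$. For nonempty $S\subseteq\{1,\ldots,m\}$,
let $x_S$ be the product of the $x_i$ with $i\in S$. Since $c^s=m^\gamma$,
Fact~\ref{fact:length} gives $|x_S|\leq n$.

Let $S$ and $T$ be distinct nonempty sets, say with $i\in S-T$. Fix all
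$x_j$ with $j\neq i$. This fixes~$x_T$. If $S=\{i\}$, at most one value of
$x_i$ makes $x_S=x_T$. Otherwise each such value gives a different preimage
$(x_i,x_{S-\{i\}})$ of~$x_T$. In both cases there are at most $2^m$ such
values, so $x_S=x_T$ with probability at most $2^m/2^{3m}=4^{-m}$. There are
fewer than $4^m$ pairs $S,T$. Hence, for some choice of $x_1,\ldots,x_m$,
the strings $x_S$ are pairwise distinct.

For this choice, the pairs $(x_S,x_{\{1,\ldots,m\}-S})$, with $S$ nonempty
and proper, are $2^m-2$ distinct preimages of $x_{\{1,\ldots,m\}}$. This
contradicts our supposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
1. Suppose that, for some $\eta$ with $0<\eta<1$, we have
$\log\amb_\sigma(n)\leq(1-\eta)\Phi_c(n)$ for all large integers~$n$. As
$\Phi_c$ is eventually increasing, this holds for all large real $n$ as
well. Let $\ell$ be large, and let $n_s$ be as in Lemma~\ref{lem:sum}. Since
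$n_s\geq\ell$, the supposition applies to every~$n_s$.

We have $\log n_s=2^{\gamma s}\log(B\ell)$, and so
$\log\log n_s\geq\gamma s$. Also $\log\log\log n_s\geq1$. Therefore
\[
2^{-s}\Phi_c(n_s)
=\left(\frac{\log(B\ell)}{\log\log\log n_s}\right)^{1/\gamma}
\leq\left(\frac{\log(B\ell)}{\max\{1,\log(\gamma s)\}}\right)^{1/\gamma}.
\]
Put $t=\ell/(\log\ell)^{2/\gamma}$. The terms with $1\leq s\leq t$ add up to
at most $t\,(\log(B\ell))^{1/\gamma}=o(\ell)$. For $s>t$ we have
$\log(\gamma s)\geq\log(\gamma t)=(1-o(1))\log\ell$, so each of these terms
is at most $1+o(1)$, uniformly in~$s$. Lemma~\ref{lem:sum} now gives
\[
\ell-2\ \leq\ (1-\eta)\sum_{s=1}^{\ell}2^{-s}\Phi_c(n_s)\ \leq\
(1-\eta)(1+o(1))\,\ell,
\]
which is false for large~$\ell$.

\smallskip
2. Let $n$ be large, and let $m$ be the largest power of two with
$m^\gamma\leq(\gamma/2)\log n/\log\log n$. Then
$\log(3Bm)\leq(2/\gamma)\log\log n$, so $m^\gamma\log(3Bm)\leq\log n$. By
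Lemma~\ref{lem:distinct}, $\amb_\sigma(n)\geq2^m-2$. Since
$2m>((\gamma/2)\log n/\log\log n)^{1/\gamma}$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:lower}~
\begin{enumerate}
\item No total, commutative, associative function of stretch $c<2$ is
polynomial-to-one.
\item For each total, commutative, associative, polynomial-time computable
$\sigma$, there is an $\epsilon>0$ such that
$\amb_\sigma(n)\geq2^{(\log n)^\epsilon}$ for all large~$n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Part~2 of Theorem~\ref{thm:lower}. For the first statement, note that
$1/\gamma>1$. For the second, take any positive $\epsilon<1/\gamma$.
\end{proof}

\begin{remark}\quad\rm
If the output length is linear, say
$|\sigma(x,y)|\leq K\cdot\max\{|x|,|y|,1\}$ with $K\geq1$, then the products
in the proof of Lemma~\ref{lem:distinct} have length at most
$3m\cdot K^s=3m^{1+\log K}$. That proof then gives
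$\amb_\sigma(n)\geq2^{n^{\Omega(1)}}$.
\end{remark}

\section{Commutative One-Way Functions of Optimal Ambiguity}
\label{sec:upper}

In this section, we fix $c>1$ such that $\gamma=\log c$ is rational. These
values of $c$ are dense in $(1,\infty)$ and include $c=2$. We turn any
witness relation into a commutative, associative function of stretch~$c$.

\begin{theorem}\label{thm:construction}\quad
For every witness relation $R$, there is a total, commutative, associative,
honest, s-honest, polynomial-time computable function $\sigma_R$ of
stretch~$c$ such that
\begin{enumerate}
\item $\amb_{\sigma_R}(n)\leq k_R(n)^2\cdot2^{(1+o(1))\Phi_c(n)}$,
\item if $k_R$ is identically $1$, then $\sigma_R$ is cancellative, and
\item if $L(R)\notin\p$, then $\sigma_R$ is a CAOWF.
\end{enumerate}
\end{theorem}

Two ingredients of the construction come from earlier work. Hardness is
obtained by accepting a witness in an argument and omitting it from the
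value, as in~\cite{HR99}. Ambiguity is reduced relative to the output length
by padding, as in~\cite{Hom04}. Our values are padded multisets, and the
main point is the amount of padding. It must depend only on the multiset, or
associativity would fail. It must also be as large as the stretch allows,
for factors of all lengths simultaneously. We achieve both by giving each
string an additive weight of about $(\log|u|)^{1/\gamma}$.

For integers $W\geq1$, let $G(W)\eqdf2^{\lceil W^\gamma\rceil}$. This
function is nondecreasing and unbounded, and $G(1)=2$. Since
$(W+W')^\gamma\leq c\cdot\max\{W,W'\}^\gamma$, we have
\begin{equation}\label{eq:G}
G(W+W')\ \leq\ 2\cdot\max\{G(W),G(W')\}^c.
\end{equation}

\begin{definition}\label{def:code}~
\begin{enumerate}
\item The {\em weight\/} of a string $u$, denoted $\wt(u)$, is the largest
integer $W\geq1$ with $G(W)\leq|u|+2$.
\item Let $M$ be a multiset, and let $u_1,\ldots,u_m$ be its elements, with
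repetitions, in lexicographic order. Define
\[
\wt(M)\eqdf\sum_{i=1}^m\wt(u_i),\qquad
\lst(M)\eqdf\overline{u_1}\cdots\overline{u_m},\qquad
\code(M)\eqdf0\pair{\lst(M),\,0^{G(\wt(M))}}.
\]
\item A string is {\em composite\/} if it equals $\code(M)$ for some $M$
with $\|M\|\geq2$.
\end{enumerate}
\end{definition}

Different multisets have different codes, and no string beginning with $1$
is composite.

\begin{fact}\label{fact:code}~
\begin{enumerate}
\item For every string $u$, $|\code(\{u\})|\leq5|u|+6$.
\item For all multisets $A$ and $A'$,
\[
|\code(A)|\ \leq\ |\code(A+A')|\ \leq\
4\cdot\max\{|\code(A)|,|\code(A')|\}^c.
\]
\item In polynomial time, one can decide whether a string is composite and,
if so, recover its multiset. Given $M$, one can compute $\code(M)$ in time
polynomial in $|\code(M)|$.
\end{enumerate}
\end{fact}

\begin{proof}
We have $|\code(M)|=2+2|\lst(M)|+G(\wt(M))$. Part~1 follows from
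$|\overline{u}|=2|u|+1$ and $G(\wt(u))\leq|u|+2$.

Both $|\lst(\cdot)|$ and $\wt(\cdot)$ are additive. This gives the left
inequality of Part~2. Together with~(\ref{eq:G}) it also gives
\[
|\code(A+A')|\ \leq\ |\code(A)|+|\code(A')|
+2\cdot\max\{|\code(A)|,|\code(A')|\}^c,
\]
which implies the right inequality.

For Part~3, write $\gamma=a/b$ with positive integers $a$ and~$b$. Then
$\lceil W^\gamma\rceil$ is the least positive integer $e$ with
$e^b\geq W^a$, and $\wt(u)\leq(\log(|u|+2))^{1/\gamma}$. So $\wt(M)$ and
$e=\lceil\wt(M)^\gamma\rceil$ can be computed in polynomial time from
$\lst(M)$. To test a string, parse it, check that the list is sorted and has
at least two entries, and check that the padding consists of $2^e$ zeros.
The last check only needs the binary representation of the length of the
padding.
\end{proof}

Let $D(M)$ be the number of ordered pairs $(A,A')$ of multisets with
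$A+A'=M$. The next lemma is where the threefold logarithm arises. A multiset
can have many splittings only if it has many distinct elements, and most of
these cannot be very short.

\begin{lemma}\label{lem:split}\quad
As $n\rightarrow\infty$, we have $D(M)\leq2^{(1+o(1))\Phi_c(n)}$, uniformly
over all $M$ with $|\code(M)|\leq n$.
\end{lemma}

\begin{proof}
Let $m_u$ be the multiplicity of $u$ in~$M$. Then $D(M)\leq\prod_u(m_u+1)$.
Put $V=(\log n)^{1/\gamma}$. Since $G(\wt(M))\leq n$, we have
$\sum_um_u\,\wt(u)=\wt(M)\leq V$. Call $u$ {\em short\/} if
$|u|<\frac12\log V$, and {\em long\/} otherwise.

There are at most $2\sqrt{V}$ short strings, and each has $m_u\leq V$. So
\[
\sum_{u\ {\rm short}}\log(m_u+1)\ \leq\ 2\sqrt{V}\log(V+1).
\]
Let $W_0=\lfloor(\log\log V-2)^{1/\gamma}\rfloor$, which is positive for
large~$n$. Then $G(W_0)\leq2^{\log\log V-1}=\frac12\log V$, so every long
string has weight at least~$W_0$. As $\log(j+1)\leq j$ for all integers
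$j\geq0$,
\[
\sum_{u\ {\rm long}}\log(m_u+1)\ \leq\ \sum_{u\ {\rm long}}m_u\ \leq\
\frac{V}{W_0}.
\]
Finally, $\log\log V=\log\log\log n-\log\gamma$. Hence
$V/W_0=(1+o(1))\Phi_c(n)$, and $2\sqrt{V}\log(V+1)=o(V/W_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Define
\[
f(x)\eqdf\left\{\begin{array}{ll}
1v&\mbox{if $x=1\pair{v,w}$ with $(v,w)\in R$,}\\
0x&\mbox{otherwise.}
\end{array}\right.
\]
This function is polynomial-time computable, $|f(x)|\leq|x|+1$, and $|x|$ is
polynomially bounded in~$|f(x)|$. A string of length at most $n$ has at most
$k_R(n)$ preimages under~$f$. Assign a multiset to every string by
\[
\mu(x)\eqdf\left\{\begin{array}{ll}
M&\mbox{if $x$ is composite and $x=\code(M)$,}\\
\{f(x)\}&\mbox{if $x$ is not composite,}
\end{array}\right.
\]
and let
\[
\sigma_R(x,y)\eqdf\code(\mu(x)+\mu(y)).
\]

This function is total and commutative. Since $\|\mu(x)+\mu(y)\|\geq2$, each
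of its values is composite, and so $\mu(\sigma_R(x,y))=\mu(x)+\mu(y)$. Thus
both $\sigma_R(\sigma_R(x,y),z)$ and $\sigma_R(x,\sigma_R(y,z))$ equal
$\code(\mu(x)+\mu(y)+\mu(z))$, which proves associativity.

If $x$ is composite, then $\code(\mu(x))=x$. If not, then
$|\code(\mu(x))|\leq5|x|+11$ by Part~1 of Fact~\ref{fact:code}. So
$\sigma_R$ has stretch~$c$ by Part~2 of that fact, and it is polynomial-time
computable by Part~3.

Next, let $z=\sigma_R(x,y)$. If $x$ is composite, then $|x|\leq|z|$ by
Part~2 of Fact~\ref{fact:code}. If not, then $f(x)$ is a substring of~$z$,
so $|x|$ is polynomially bounded in~$|z|$. The same holds for~$y$. Thus
{\em all\/} preimages of $z$ have length polynomial in~$|z|$, and $\sigma_R$
is both honest and s-honest. It remains to prove the three numbered claims.

\smallskip
1. Let $z=\code(M)$ be in the range of~$\sigma_R$, with $|z|\leq n$. The
preimages of $z$ are the pairs $(x,y)$ with $\mu(x)+\mu(y)=M$. There are at
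most $D(M)$ possibilities for $(\mu(x),\mu(y))$. Consider a multiset $A$
contained in~$M$. If $\|A\|\geq2$, the only $x$ with $\mu(x)=A$ is
$\code(A)$. If $A=\{u\}$, then $|u|\leq n$ and each such $x$ satisfies
$f(x)=u$, so there are at most $k_R(n)$ of them. Hence $z$ has at most
$k_R(n)^2D(M)$ preimages, and Lemma~\ref{lem:split} applies.

\smallskip
2. If $k_R$ is identically~$1$, then $f$ is one-to-one, and so is~$\mu$. From
$\sigma_R(x,y)=\sigma_R(x,y')$ we get $\mu(x)+\mu(y)=\mu(x)+\mu(y')$. Thus
$\mu(y)=\mu(y')$, and $y=y'$.

\smallskip
3. Let $x_0$ be the one-letter string~$1$. It is not composite, and it is
not of the form $1\pair{v,w}$, so $\mu(x_0)=\{01\}$. For each string~$v$,
let
\[
z_v\eqdf\code(\{01,\,1v\}).
\]
By Fact~\ref{fact:code}, $z_v$ can be computed from $v$ in polynomial time.
If $w$ is a witness for~$v$, then $\sigma_R(x_0,1\pair{v,w})=z_v$.
Conversely, in any preimage of $z_v$, one of the two arguments is mapped by
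$f$ to~$1v$, and so contains a witness for~$v$. The following are therefore
equivalent: (a)~$v\in L(R)$, (b)~$z_v$ is in the range of~$\sigma_R$, and
(c)~$\sigma_R(x_0,y)=z_v$ for some~$y$.

Suppose $\sigma_R$ has a polynomial-time inverter. Run it on $z_v$ within
its time bound, and accept $v$ if the output is a preimage of~$z_v$. This
decides $L(R)$ in polynomial time. If $\sigma_R$ can be inverted in
polynomial time given its first argument, run that inverter on $x_0$ and
$z_v$ and check its output in the same way. By commutativity, this also
covers the case in which the second argument is given. So if $L(R)\notin\p$,
then $\sigma_R$ is one-way and strong.
\end{proof}

Taking $R$ to be empty shows, without any assumption, that Part~1 of
Theorem~\ref{thm:lower} is optimal among polynomial-time computable
functions. The next theorem says that it remains optimal among CAOWFs if
$\p\neq\up$. Although no CAOWF is one-to-one, cancellativity is enough to
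recover the assumption. The converse directions here and in
Theorem~\ref{thm:few} use the usual prefix search (see~\cite{GS88}).

\begin{theorem}\label{thm:up}\quad
The following are equivalent.
\begin{enumerate}
\item $\p\neq\up$.
\item There is a cancellative, $2^{(1+o(1))\Phi_c(n)}$-to-one CAOWF of
stretch~$c$.
\item There is a cancellative CAOWF.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement implies the second by Theorem~\ref{thm:construction},
and the second implies the third. Now let $\sigma$ be a cancellative CAOWF,
and let $p$ witness its s-honesty. Define
\[
Q\eqdf\{\pair{x,\pair{z,u}}\mid(\exists y)\,[\,|y|\leq p(|x|+|z|)\ \wedge\
\sigma(x,y)=z\ \wedge\ \mbox{$u$ is a prefix of $y$}\,]\}.
\]
By cancellativity there is at most one such~$y$, so $Q\in\up$. Suppose
$Q\in\p$. Given $x$ and~$z$, start with $u$ empty. As long as
$\sigma(x,u)\neq z$, append to $u$ a bit that puts $\pair{x,\pair{z,u}}$
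in~$Q$, stopping if there is none. This takes polynomial time and solves
$\sigma(x,y)=z$ whenever a solution exists, contradicting the strength
of~$\sigma$. So $\p\neq\up$.
\end{proof}

\begin{corollary}\label{cor:main}\quad
If $\p\neq\up$, then
\begin{enumerate}
\item there is an $n^{O(1/\log\log\log n)}$-to-one CAOWF of stretch~$2$, and
\item for every $\epsilon>0$, there is a $2^{(\log n)^\epsilon}$-to-one
CAOWF.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:up} with $\gamma=1$, and with an integer
$\gamma>1/\epsilon$, respectively.
\end{proof}

By Corollary~\ref{cor:lower}, the stretch in the first statement cannot be
lowered even if arbitrary polynomial ambiguity is allowed, and no single
function satisfies the second statement for every~$\epsilon$.

Finally, we drop cancellativity and identify the exact assumption needed for
polynomial ambiguity.

\begin{theorem}\label{thm:few}\quad
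The following are equivalent.
\begin{enumerate}
\item $\p\neq\fewp$.
\item For every $\epsilon>0$, there is an $n^\epsilon$-to-one CAOWF of
stretch~$2$.
\item There is a polynomial-to-one CAOWF.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the first statement. Choose a witness relation $R$ and an integer
$j\geq1$ such that $L(R)\notin\p$ and each $v$ has at most $(|v|+2)^j$
witnesses. Given $\epsilon>0$, choose an integer $t\geq4j/\epsilon$, and let
\[
R'\eqdf\{(\pair{v,0^{(|v|+2)^t}},\,w)\mid(v,w)\in R\}.
\]
Then $R'$ is a witness relation, $L(R')\notin\p$, and
$k_{R'}(n)\leq n^{\epsilon/4}$ for $n\geq1$. Apply
Theorem~\ref{thm:construction} to $R'$ with $c=2$. Since
$\Phi_2(n)=o(\log n)$, the resulting CAOWF has ambiguity at most
$n^{\epsilon/2+o(1)}$. This proves the second statement, which implies the
third.

Now let $\sigma$ be a polynomial-to-one CAOWF, and let $p$ witness its
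honesty. The set
\[
Q'\eqdf\{\pair{z,u}\mid(\exists x,y)\,[\,|x|+|y|\leq p(|z|)\ \wedge\
\sigma(x,y)=z\ \wedge\ \mbox{$u$ is a prefix of $\pair{x,y}$}\,]\}
\]
is in FewP, because $\pair{z,u}$ has at most $\amb_\sigma(|z|)$ witnesses
$\pair{x,y}$. If $Q'$ were in~P, then extending $u$ bit by bit until it
encodes a preimage of $z$ would invert $\sigma$ in polynomial time. So
$\p\neq\fewp$.
\end{proof}

\end{document}
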